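# The comparative statics of persuasion, prior by prior

Claude

*Autonomous unpublished manuscript*

**Abstract.** Curello and Sinander identified the regular interim payoffs from which every coarse increase in convexity makes a sender more informative under *all* priors. We identify the corresponding domain for *each* prior, allowing kinks and jumps. Ties aside, the optimal signal must be less informative than every signal that conceals just one interval of states about which the sender would be content to stay silent. When this test fails, the same signals determine exactly how much information survives every shift. We also solve the problem with finitely many states, and show that the impossibility theorem for several moments needs no smoothness. We apply the results to costly information acquisition.

## 1 Introduction

In persuasion, delegation and flexible learning, a designer picks a mean-preserving contraction $F$ of a prior $F_0$ so as to maximise $\int u\,dF$. One expects her to pick a more informative $F$ when $u$ becomes more convex. Curello and Sinander (2026), henceforth CS, made this precise by defining when a payoff $v$ is *coarsely more convex* than $u$. Their main theorem says that, among regular payoffs, every such shift from $u$ raises informativeness under every prior exactly when $u$ has the *crater property*.

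That property is restrictive because it must serve for all priors at once, whereas an application usually comes with a prior. CS show that binary priors require no restriction on $u$ and that every other prior requires one, but they leave open what it is. Their theorem also excludes kinks and jumps, which typically arise when the receiver has finitely many actions.

In this paper, we find the maximal domain of payoffs for each prior separately. Intersecting these domains gives the maximal domain for any class of priors. Comparing sets of optima involves two requirements, which coincide when optima are unique: each old optimum lies below a new one, and each new optimum lies above an old one. Theorem 1 characterises the first requirement for every bounded upper semi-continuous payoff, every prior and every dimension.

Theorem 2, the main result, settles both requirements in the one-dimensional model. Call an interval of states *quiet* if a sender who was known to be in it would be content to say nothing more. When the sender's optimum is unique, every coarse-convexity shift makes her more informative if and only if, for each quiet interval, that optimum is less informative than concealing the interval and revealing everything else. For the second requirement, we assume that $u$ does not rise infinitely steeply from an atom of the prior, and we show that this assumption cannot be dropped. Whether or not the test is passed, the quiet intervals give a sharp lower bound on what any more convex sender reveals (Proposition 1).

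The gain over the crater property can be large. In a model of costly learning with stake $k$, the crater property fails for all $k\in(0,3)$, yet under the uniform prior, comparative statics fails only for $k\in(2/9,3/4)$.

Beyond one dimension, Theorem 3 gives an exact condition for each prior in the finite-state model, and Theorem 4 extends CS's impossibility theorem from 'strongly regular' payoffs to all continuous ones. For the second requirement under a general multi-dimensional prior, we have only a sufficient condition.

### 1.1 Relation to the persuasion literature

The model is that of Kamenica and Gentzkow (2011), and the question and the notion of shift are those of CS. Earlier results assume S-shaped payoffs (Kolotilin, Mylovanov and Zapechelnyuk, 2022) or two states (Yoder, 2022). With more states, Yoder (2022) and Denti (2022) restrict how optimal posteriors can move when a convex function is added to the payoff; Lemma 1 is in this spirit. Whitmeyer (2026) shows that with three or more states, a change of decision problem raises learning for all priors and all costs only in trivial cases. His proof uses two crossing segments, as does our proof of Theorem 4.

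We take the term 'unimprovable' from Gentzkow and Kamenica's (2017) study of competing senders. We use the integrated CDFs of Gentzkow and Kamenica (2016), the decomposition into components of Beiglböck and Juillet (2016), and Dworczak and Martini's (2019) method of certifying optimality by a convex price function.

### 1.2 Relation to the comparative-statics literature

CS show that a coarse-convexity shift is an interval-dominance shift in the sense of Quah and Strulovici (2009), and that supermodularity-type conditions rarely hold in persuasion. We use no such condition. Instead, we describe the set of all choices that a shifted sender could make. Up to closure, it is a Pareto frontier between payoff and informativeness, so Theorem 1 is a relative of the density theorem of Arrow, Barankin and Blackwell (1953).

### 1.3 Roadmap

The model is in §2, and the dimension-free result in §3. The main result is in §4. In §5, we examine its hypothesis and move beyond one dimension, and §6 contains the application.

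## 2 The persuasion model

The state lies in a non-empty, compact and convex set $E\subset\mathbf R^n$. It has prior distribution $F_0$, with mean $\mu$. A *payoff* is a bounded upper semi-continuous function $E\to\mathbf R$. For payoffs $u$ and $v$, write $U(F)=\int u\,dF$ and $V(F)=\int v\,dF$.

### 2.1 Informativeness

Let $\Psi$ be the cone of continuous convex functions on $E$. A distribution $F$ is *less informative* than $G$, or *below* $G$, written $F\preceq G$, iff $\int\psi\,dF\le\int\psi\,dG$ for all $\psi\in\Psi$. By Strassen's (1965) theorem, this holds iff there are random variables $Y\sim F$ and $X\sim G$ with $\mathbf E[X\mid Y]=Y$. Write $[F,G]$ for the set of $H$ with $F\preceq H\preceq G$, and $\delta_y$ for the point mass at $y$.

The *feasible* distributions of the posterior mean are those below $F_0$. They form a convex and weakly compact set, on which $\preceq$ is a closed partial order. Let $M(u)$ be the set of feasible maximisers of $U$. It is non-empty, convex and compact, and an *optimum* means an element of $M(u)$. Since the second moment is continuous and strictly increasing in $\preceq$, every optimum is below a maximal one.

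The conclusion sought by CS is that $M(u)$ be lower than $M(v)$ in the weak set order. We denote it by $(\star\star)$. It is the conjunction of

- $(\uparrow)$ every $F\in M(u)$ is below some $H\in M(v)$, and
- $(\downarrow)$ every $H\in M(v)$ is above some $F\in M(u)$.

### 2.2 Shifts

For an affinely independent $S\subseteq E$, let $u_S$ be the affine function on the convex hull $\operatorname{co}S$ that equals $u$ on $S$. When $S$ has two points, we call $u_S$ a *chord*.

**Definition 1** (CS). A payoff $v$ is *coarsely more convex* than $u$ iff whenever $u\le u_S$ on $\operatorname{co}S$, we have $v\le v_S$ on $\operatorname{co}S$, with strict inequality wherever $u<u_S$.

We then call $v$ a *shift* of $u$. It is immediate from the definition that $u+\psi$ is a shift for each $\psi\in\Psi$, that every continuous strictly convex function is a shift, and that the maximum of finitely many shifts is a shift. We use one result of CS (their appendix A.2, and §5.2 for $n>1$).

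**Interval dominance** (CS). Let $v$ be a shift of $u$, and let $H\preceq G$. If $G$ maximises $U$ on $[H,G]$, then $V(G)\ge V(H)$, and the inequality is strict if $U(G)>U(H)$.

## 3 'Unimprovable' distributions

Fix a payoff $u$ and a prior $F_0$, in any dimension.

**Definition 2.** A feasible $H$ is *unimprovable* iff $U(G)\le U(H)$ for all $G\in[H,F_0]$. It is *strictly unimprovable* iff the inequality is strict for $G\ne H$.

**Lemma 1.** If $v$ is a shift of $u$, then every element of $M(v)$ is unimprovable, and every maximal element of $M(v)$ is strictly unimprovable.

*Proof.* Let $H\in M(v)$, and let $G$ be any maximiser of $U$ on $[H,F_0]$. Interval dominance gives $G\in M(v)$ and $U(G)=U(H)$. If $H$ is maximal in $M(v)$, then $G=H$. ∎

The next result says that Lemma 1 cannot be sharpened.

**Theorem 1.** For a feasible distribution $G$, the following are equivalent:

(i) For every shift $v$, some element of $M(v)$ is above $G$.

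(ii) For every $\psi\in\Psi$, some element of $M(u+\psi)$ is above $G$.

(iii) Every strictly unimprovable distribution is above $G$.

Consequently, $(\uparrow)$ holds for every shift iff it holds for every shift of the form $u+\psi$, iff the strictly unimprovable distributions have a least element.

*Proof.* Lemma 1 shows that (iii) implies (i), and (i) implies (ii). Assume (ii), and fix a strictly unimprovable $H$, a $\chi\in\Psi$ and an $\varepsilon>0$. Let $\Pi(\psi)=\max_{F\preceq F_0}\int(u+\psi)\,dF$. Evaluating $u+\psi+\varepsilon\chi$ at the distribution provided by (ii) gives
$$\Pi(\psi+\varepsilon\chi)\ge\Pi(\psi)+\varepsilon\int\chi\,dG\quad\text{for all }\psi\in\Psi .$$

The map $(F,\psi)\mapsto\int(u+\varepsilon\chi)\,dF+\int\psi\,d(F-H)$ is affine in each argument and upper semi-continuous in $F$, and the feasible set is compact and convex. So the maximum over $F$ and the infimum over $\psi$ may be interchanged (Fan, 1953). The infimum of $\int\psi\,d(F-H)$ is $0$ if $H\preceq F$, and $-\infty$ otherwise. Hence
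$$\max_{F\in[H,F_0]}\int(u+\varepsilon\chi)\,dF=\inf_{\psi\in\Psi}\Big[\Pi(\psi+\varepsilon\chi)-\int\psi\,dH\Big]\ge U(H)+\varepsilon\int\chi\,dG,$$
where we used $\Pi(\psi)\ge U(H)+\int\psi\,dH$.

Let $F_\varepsilon$ attain the maximum. Since $U(F_\varepsilon)\le U(H)$, we have $\int\chi\,dF_\varepsilon\ge\int\chi\,dG$. Any limit point $F$ of $F_\varepsilon$ as $\varepsilon\downarrow0$ lies in $[H,F_0]$ and satisfies $U(F)\ge U(H)$, so $F=H$. Thus $\int\chi\,dH\ge\int\chi\,dG$, which proves (iii).

It follows that $(\uparrow)$ holds for either class of shifts iff every optimum is below every strictly unimprovable distribution. In that case a maximal optimum, which is strictly unimprovable by Lemma 1, is a least element. Conversely, a least element is below each maximal optimum, and therefore equal to it. So it is above every optimum. ∎

By Lemma 1, $(\downarrow)$ holds for every shift provided that

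$$\text{every unimprovable distribution is above some optimum.}\tag{$\triangle$}$$

Note that an unimprovable distribution which is below an optimum is itself an optimum. In particular, $(\triangle)$ holds if the unimprovable distributions have a least element.

We shall describe unimprovability using the following notion.

**Definition 3.** Let $S\subseteq E$ be convex. A point $y\in S$ is a *peak* on $S$ iff $U(F)\le u(y)$ for every distribution $F$ on $S$ with mean $y$. It is a *strict peak* iff the inequality is strict for $F\neq\delta_y$.

If $S$ is an interval and $y$ is interior, then $y$ is a (strict) peak iff $u(y)$ is (strictly) above every chord whose endpoints lie in $S$ on opposite sides of $y$. Equivalently, $y$ is a peak iff some line through $(y,u(y))$ weakly exceeds $u$ on $S$.

## 4 'Increasing' comparative statics at a given prior

In this section, $E=[0,1]$. Write $C_F(x)=\int_0^xF$ and $C_0=C_{F_0}$. As $F$ ranges over the feasible set, $C_F$ ranges over the convex functions between $(x-\mu)^+$ and $C_0$, and $F\preceq G$ iff $C_F\le C_G$. So any family of feasible distributions has a greatest lower bound, given by the convex envelope of the pointwise infimum.

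### 4.1 Quiet pools

A *component* of a feasible $H$ is a maximal open interval $(a,b)$ on which $C_H<C_0$. Its *span* is $(a,b)$, together with $a$ if $H(a)<F_0(a)$, and together with $b$ if $H(b-)>F_0(b-)$. Since $C_H$ is convex and touches $C_0$ from below at $a$ and $b$, an endpoint that belongs to the span is an atom of $F_0$.

A *pooled point* of $H$ is a point of $\operatorname{supp}H$ that lies in a component. Because $C_H$ is affine on each gap of its support, a feasible $F$ satisfies
$$F\preceq H\quad\text{iff}\quad C_F(y)\le C_H(y)\text{ at every pooled point $y$ of $H$.}\tag{1}$$

**Lemma 2.** A feasible distribution is (strictly) unimprovable iff each of its pooled points is a (strict) peak on the span of its component.

The proof is in appendix A.1.

Let $\theta$ be the quantile function of $F_0$. A *pool* is an interval $J=(s,t)\subseteq(0,1)$ on which $\theta$ is not constant. Let $m_J$ be the average of $\theta$ on $J$. Let $P_J$ be the distribution obtained by replacing $\theta$ with $m_J$ on $J$: the signal conceals the pool and reveals all other states. It has one component, with span $\operatorname{co}\theta(J)$, and one pooled point, $m_J$. If $F_0$ is atomless, a pool is simply an interval of states.

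**Definition 4.** A pool $J$ is *(strictly) quiet* iff $m_J$ is a (strict) peak on $\operatorname{co}\theta(J)$.

### 4.2 Maximal domain of interim payoffs

Say that $u$ is *calm* at $a$ iff there is an $L$ such that $u(x)\le u(a)+L|x-a|$ for all $x$. Lipschitz payoffs are calm everywhere. So are payoffs made of finitely many Lipschitz pieces, even with jumps.

**Theorem 2.** Let $u:[0,1]\to\mathbf R$ be a payoff, and let $F_0$ be any prior.

(a) $(\uparrow)$ holds for every shift iff every optimum is below $P_J$ for every strictly quiet pool $J$.

(b) If $u$ is calm at each atom of $F_0$, then $(\downarrow)$ holds for every shift iff $(\triangle)$ holds.

(c) If $F_0$ is atomless or the optimum is unique, then $(\triangle)$ holds iff some optimum is below $P_J$ for every quiet pool $J$.

The hypothesis of (b) is vacuous for atomless priors. Suppose that it holds and that the optimum $F$ is unique. By (1), the theorem then says that $(\star\star)$ holds for every shift iff
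$$C_F(m_J)\le C_{P_J}(m_J)\quad\text{for every quiet pool }J.\tag{2}$$
Pools with a given mean are nested, so (2) amounts to one inequality for each possible mean. If $F_0$ is atomless with convex support and $F$ is monotone partitional, then (2) says that each quiet interval lies inside a pooling interval of $F$.

Quiet pools are informative even when the test fails. Let $\underline F$ be the greatest lower bound of the distributions $P_J$ with $J$ quiet, and let $\overline F$ be that of the $P_J$ with $J$ strictly quiet. The greatest lower bound of an empty family is $F_0$.

**Proposition 1.** Let $G$ be feasible. Every shift $v$ has some element of $M(v)$ above $G$ iff $G\preceq\overline F$. If $u$ is calm at each atom of $F_0$, then every shift $v$ has all of $M(v)$ above $G$ iff $G\preceq\underline F$.

### 4.3 Proof of Theorem 2 and Proposition 1

We first reduce unimprovable distributions to single pools.

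**Lemma 3.** A feasible $G$ is below every (strictly) unimprovable distribution iff it is below $P_J$ for every (strictly) quiet pool $J$.

*Proof.* 'Only if' follows from Lemma 2. For 'if', let $H$ be (strictly) unimprovable, and let $y$ be a pooled point of $H$. Draw the two lines through $(y,C_H(y))$ that support $C_0$, and call their slopes $s<t$. These lie in $[0,1]$, since $C_H(y)\ge(y-\mu)^+$.

The supporting line of slope $s$ is $x\mapsto sx-\int_0^s\theta$, and likewise for $t$. So the two lines cross at $m_J$, where $J=(s,t)$. Thus $y=m_J$, and $C_{P_J}$ is the convex envelope of the function obtained from $C_0$ by lowering its value at $y$ to $C_H(y)$.

It follows that $C_H\le C_{P_J}$, with equality at $y$. Hence the span of $P_J$ is contained in the span of the component of $H$ containing $y$. By Lemma 2, $J$ is (strictly) quiet, so $C_G(y)\le C_{P_J}(y)=C_H(y)$. Now apply (1). ∎

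Next, each unimprovable distribution is approximately chosen by some shifted sender. The proof is in appendix A.2.

**Lemma 4.** Let $u$ be calm at each atom of $F_0$, let $H$ be unimprovable, let $Y$ be a finite set of pooled points of $H$, and let $\varepsilon>0$. There are a shift $v$ and an $H'\in M(v)$ such that $C_{H'}\le C_H+\varepsilon$ on $Y$.

*Proof of Theorem 2 and Proposition 1.* Part (a) and the first claim of Proposition 1 follow from Theorem 1 and Lemma 3. The second claim follows from Lemmata 1, 3 and 4, together with (1).

For (b), we already know that $(\triangle)$ suffices. Conversely, suppose that $(\downarrow)$ holds for every shift, and let $H$ be unimprovable. By Lemma 4, the closed sets
$$\{F\in M(u):C_F(y)\le C_H(y)+\varepsilon\},$$
indexed by the pooled points $y$ of $H$ and by $\varepsilon>0$, have the finite intersection property. As $M(u)$ is compact, they have a common element, which is below $H$ by (1).

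For (c), it is enough by Lemma 3 to show that $M(u)$ has a least element when $F_0$ is atomless. Take $F,G\in M(u)$. Let $D=(F+G)/2\in M(u)$, and let $W$ be the greatest lower bound of $F$ and $G$.

If $C_D(c)=C_0(c)$, then $C_F$ and $C_G$ both touch the differentiable function $C_0$ at $c$. The tangent to $C_0$ at $c$ therefore lies below both, so $C_W(c)=C_0(c)$. Since $C_W\le C_D$, the distributions $W$ and $D$ have the same components, and all spans are open.

On each gap of $\operatorname{supp}D$, the function $\min\{C_F,C_G\}$ is concave, so its convex envelope $C_W$ is affine. Thus $\operatorname{supp}W\subseteq\operatorname{supp}D$. As $D$ is unimprovable, Lemma 2 shows that $W$ is too, so $W\in M(u)$. Hence an optimum with minimal second moment is least. ∎

### 4.4 Special cases

**Corollary 1.** Suppose that the union of any two overlapping quiet pools is quiet, and that the same is true of strictly quiet pools. Then $(\star\star)$ holds for every shift.

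CS call $u$ *regular* iff it is continuously differentiable and $[0,1]$ splits into finitely many intervals of strict convexity or strict concavity. A regular $u$ has the *crater property* iff, whenever $x<y<z<w$ and $u$ is concave on $[x,y]$ and $[z,w]$ and convex on $[y,z]$, the tangents at $x$ and $w$ cross at a point on or below the graph of $u$.

**Corollary 2.** If $u$ is regular and has the crater property, then the hypothesis of Corollary 1 holds for every prior.

This recovers the sufficiency half of CS's Theorem 2, and removes its requirement that $v$ be regular. Both corollaries are proved in appendix A.3.

## 5 The limits of comparative statics

### 5.1 Payoffs that are not calm

Theorem 1 needs no hypothesis on the payoff's slope, and one might hope that the same is true of Theorem 2(b). It is not.

**Proposition 2.** There are a payoff on an interval and a three-point prior such that the optimum is unique and $(\star\star)$ holds for every shift, but $(\triangle)$ fails.

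The proof is in appendix A.4. In the example, the sender is indifferent about one quiet pool, and every shift makes concealing that pool strictly suboptimal.

### 5.2 Finitely many states

Let $E$ be a simplex, and let $F_0$ be concentrated on its vertices. This is the finite-state model of Kamenica and Gentzkow (2011). Every distribution with mean $\mu$ is feasible, and $\preceq$ is the Blackwell order. A *(strict) peak simplex* is the convex hull of an affinely independent set of (strict) peaks on $E$.

**Theorem 3.** In the finite-state model, for any payoff and prior:

(a) $(\uparrow)$ holds for every shift iff each strict peak simplex containing $\mu$ contains the support of every optimum.

(b) $(\downarrow)$ holds for every shift iff each peak simplex containing $\mu$ contains the support of some optimum.

The proof is in appendix A.5. With two states, both conditions always hold, in line with CS's Proposition 2.

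With $N\ge3$ states, the conditions can hold for every prior without $u$ being concave or convex. Take $u(m)=\min_\omega m_\omega+\varepsilon\|m\|^2$ on the simplex of beliefs, where $0<\varepsilon<1/(N-1)$. Subdivide $E$ by joining the uniform belief to the vertices. Then $u$ is strictly convex on each cell, and the peaks are the vertices and the uniform belief. The unique optimum is supported on the smallest cell containing $\mu$, and every peak simplex containing $\mu$ contains that cell.

### 5.3 Beyond the 'single-moment' case

CS's Theorem 2′ says that in two or more dimensions, only concave and convex payoffs yield $(\star\star)$ for all shifts and all priors. It concerns payoffs that are twice continuously differentiable and regular along every segment. Continuity is enough. Let $O$ be the relative interior of $E$.

**Theorem 4.** Let $E$ have dimension at least two, and let $u$ be continuous. The following are equivalent:

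(i) $(\star\star)$ holds for every shift and every prior with mean in $O$.

(ii) $(\uparrow)$ holds for every shift of the form $u+\psi$ and every prior concentrated on three points of $O$.

(iii) $u$ is convex, or $u$ is strictly concave on $O$.

The proof is in appendix A.6.

## 6 Application to costly information acquisition

Let the state be uniform on $[-1,1]$. An agent faces a quadratic-loss decision with stake $k$ and pays a quartic cost of information, so that $u(x)=kx^2-x^4$. Making information cheaper or more valuable adds a convex function to $u$ (see CS, §6.2).

For $k\in(0,3)$, the payoff is concave–convex–concave, and its tangents at $\pm1$ both take the value $3-k>u(0)$ at $0$. So the crater property fails.

**Proposition 3.** For $k\in(0,3)$, $(\star\star)$ holds for every shift iff $k\notin(2/9,3/4)$. For $k\in(2/9,3/4)$, it fails for some shift of the form $u+\psi$.

*Proof.* Let $r=\sqrt{k/2}$. The tangent $\ell_y$ to $u$ at $y$ satisfies
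$$\ell_y(x)-u(x)=(x-y)^2\big[(x+y)^2+2y^2-k\big].$$
By symmetry, it suffices to consider pools $J$ of states $(y-h,y+h)$ with $y\ge0$. Such a pool is quiet iff $y\ge r$ or $y-h\ge\sqrt{k-2y^2}-y$. Moreover, $C_{P_J}(y)=[(1+y)^2-h^2]/4$.

Let $k<3/4$ and $\rho=\min\{r,1/2\}$. The unique optimum is $F=(\delta_{-\rho}+\delta_\rho)/2$. If $r\le1/2$, this is because $\pm r$ are the maximisers of $u$. If $r>1/2$, it is because the convex function $p(x)=\ell_{1/2}(|x|)$ exceeds $u$, strictly except at $\pm1/2$, and $\int p\,dF_0=U(F)$. We have $C_F(y)=\max\{y,(y+\rho)/2\}$ for $y\ge0$. So the inequality in (2) is automatic for $y\ge\rho$, and for $y<\rho$ it reads
$$h^2\le1-2\rho+y^2 .$$

If $k\le2/9$, then $\rho=r\le1/3$. A quiet pool with $y<r$ has $h\le2y$, and $3y^2\le3r^2\le1-2r$, so (2) holds.

If $2/9<k<3/4$, take $y$ slightly below $\rho$ and $h=1-y$. Then $3y-1>\sqrt{k-2y^2}$, so the pool is strictly quiet, and it violates the inequality. The claim follows from Theorems 1 and 2(a).

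Finally, if $k\ge3/4$, there is a $y^*\in[1/2,1)$ with $3y^*-1=\sqrt{k-2y^{*2}}$. The pool $(2y^*-1,1)$ is strictly quiet, is disjoint from its mirror image, and contains every quiet pool with $y\ge0$. Concealing it and its mirror image is strictly unimprovable by Lemma 2, and is below every unimprovable distribution by Lemma 3. So $(\star\star)$ holds for every shift, by §3. ∎

## Appendix A Proofs of main results

### A.1 Proof of Lemma 2

We begin with an observation. *If an interior point $y$ of an interval $S$ is not a peak (not a strict peak) on $S$, then there are $x<y<z$ in $S$ whose chord lies strictly (weakly) above $u$ near $y$.* If $y$ is not a peak, this follows from upper semi-continuity. If it is a peak but not a strict one, then some such chord passes through $(y,u(y))$. That chord must coincide with the supporting line at $y$, which exceeds $u$ on $S$.

*Only if.* Suppose that a pooled point $y$ of $H$ is not a (strict) peak on its span $S$. Take $x,z$ and a neighbourhood $N\subset(x,z)$ of $y$ as in the observation. Form $G$ by splitting a fraction $\varepsilon$ of the mass of $H$ on $N$ between $x$ and $z$, preserving the mean.

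Then $C_G-C_H$ is non-negative, $\varepsilon$-Lipschitz and zero off $(x,z)$. The gap $C_0-C_H$ is positive on the component, and has non-zero slope at any endpoint that belongs to $S$. So $G\in[H,F_0]$ for small $\varepsilon$. Since $H(N)>0$, we have $G\ne H$ and $U(G)>U(H)$ (respectively, $U(G)\ge U(H)$).

*If.* Let $G\in[H,F_0]$, and take $Y\sim H$ and $X\sim G$ with $\mathbf E[X\mid Y]=Y$. Let $Z=\{C_H=C_0\}$. For $c\in Z$, we have $\mathbf E(c-X)^+=\mathbf E(c-Y)^+$. Equality in the conditional Jensen inequality implies that, almost surely, $X\ge c$ if $Y\ge c$ and $X\le c$ if $Y\le c$.

Apply this to a countable dense subset of $Z$ containing $0$, $1$ and all endpoints of components. Almost surely, $X=Y$ if $Y\in Z$, and $X\in[a,b]$ if $Y$ lies in a component $(a,b)$. Moreover,
$$\Pr(X=a<Y)=G(a)-H(a)\le F_0(a)-H(a),$$
and symmetrically at $b$. So $X$ lies in the span of the component containing $Y$. If the pooled points are peaks, it follows that $\mathbf E[u(X)\mid Y]\le u(Y)$, whence $U(G)\le U(H)$. If they are strict peaks, equality forces $X=Y$. ∎

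### A.2 Proof of Lemma 4

Shrink $\varepsilon$ so that $C_H+\varepsilon<C_0$ on $Y$. Let $f$ equal $C_H+\varepsilon$ on $Y$ and $C_0$ elsewhere. The convex envelope of $f$ lies between $C_H$ and $C_0$, so it equals $C_{H'}$ for a feasible $H'$. We construct a shift $v$ with $H'\in M(v)$.

The envelope is locally affine wherever it is below $f$. So each pooled point $y$ of $H'$ belongs to $Y$ and satisfies $C_{H'}(y)=C_H(y)+\varepsilon$. Each component contains a pooled point, so $H'$ has finitely many components.

Let $I=(a',b')$ be one of them. It lies in a component $(a,b)$ of $H$, with span $S$. If $a'=a$ and $y$ is the first pooled point of $H'$ in $I$, then
$$F_0(a)\ge H'(a)=\frac{C_H(y)+\varepsilon-C_H(a)}{y-a}>H(a),$$
so $a\in S$. The same applies to $b'$. Thus $[a',b']\subseteq S$, and each endpoint of $I$ is either interior to $S$ or an atom of $F_0$.

By Lemma 2, each pooled point $y\in I$ of $H'$ has a line $\ell_y\ge u$ on $S$ with $\ell_y(y)=u(y)$. There is an $L$ such that
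$$u(x)-\ell_y(x)\le L\operatorname{dist}(x,I)\quad\text{for all }x\in[0,1].$$
This holds near an endpoint interior to $S$ because $u\le\ell_y$ there, near an atom by calmness, and elsewhere by boundedness. One $L$ serves for all of the finitely many pairs $(I,y)$.

Let $\phi(x)=Kx^2$, and let $\lambda_I$ be the line meeting $\phi$ at the endpoints of $I$. For $K$ large, $\phi-\lambda_I\ge L\operatorname{dist}(\cdot,I)$ off $I$. Define
$$q=\max\Big\{\phi,\ \max_I\lambda_I\Big\}\qquad\text{and}\qquad v=\max\Big\{\phi,\ \max_{(I,y)}\,(u-\ell_y+\lambda_I)\Big\}.$$
Then $v$ is a shift of $u$, being a finite maximum of shifts. The convex function $q$ equals $\lambda_I$ on each $I$, and equals $\phi$ elsewhere. We have $v\le q$, with equality off the components of $H'$ and at its pooled points, hence $H'$-almost everywhere.

Since $q$ is affine on each component, $\int q\,d(F_0-H')=\int(C_0-C_{H'})\,dq'=0$. So every feasible $F$ satisfies
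$$V(F)\le\int q\,dF\le\int q\,dF_0=\int q\,dH'=V(H').\qquad∎$$

### A.3 Proof of Corollaries 1 and 2

*Corollary 1.* Let $J$ be a connected component of the union of all quiet pools. By the hypothesis and compactness, $J$ is the union of an increasing sequence of quiet pools $J_i$. We have $m_{J_i}\to m_J$, and each compact subinterval of $\operatorname{co}\theta(J)$ eventually lies in $\operatorname{co}\theta(J_i)$. By the observation in appendix A.1, $J$ is quiet.

Let $H$ conceal each such $J$ separately and reveal all other states. Its components and spans are those of the $P_J$, so it is unimprovable by Lemma 2. By Lemma 3, it is the least unimprovable distribution, so $(\triangle)$ holds. The same argument with strictly quiet pools gives a least strictly unimprovable distribution, and Theorem 1 applies. ∎

*Corollary 2.* Write $\ell_x$ for the tangent at $x$. Let $[x_0,y]$ and $[z,w_0]$ be consecutive maximal intervals of concavity. For $x\in[x_0,y)$ and $w\in(z,w_0]$, the point at which $\ell_x$ and $\ell_w$ cross varies continuously, and lies in $(y,z)$ when $(x,w)$ is close to $(y,z)$. By the crater property it never equals $y$ or $z$, since $\ell_x(y)>u(y)$ and $\ell_w(z)>u(z)$.

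So $\ell_{x_0}$ and $\ell_{w_0}$ cross at some $X\in(y,z)$, on or below the graph of $u$. By strict concavity, $\ell_x(X)<u(X)$ for every $x\in(x_0,y)$, and likewise for every $x\in(z,w_0)$. Hence a quiet pool whose mean lies in either interval has a span that excludes $X$.

The mean of a quiet pool is interior to an interval of concavity. By the previous paragraph, two overlapping quiet pools have their means in the same maximal such interval, since their spans intersect. If the pools are nested, there is nothing to prove. Otherwise, call their means $m_1<m_2$. The union has mean $m\in(m_1,m_2)$. The tangent $\ell_m$ strictly exceeds $u$ on $[m_1,m_2]\setminus\{m\}$, strictly exceeds $\ell_{m_1}$ to the left of $m_1$, and strictly exceeds $\ell_{m_2}$ to the right of $m_2$. So the union is strictly quiet. ∎

### A.4 Proof of Proposition 2

Take $E=[-2,1]$. For $i\ge1$, let $\eta_i=4^{-i}$, $\varepsilon_i=4^{-i^3}$ and $x_i=-1-\varepsilon_i$. Define
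$$u(-1)=u(0)=u(1)=0,\qquad u(\eta_i)=u(1-\eta_i)=-\eta_i^2,\qquad u(x_i)=3\eta_i,$$
and $u=-1$ elsewhere. This is a payoff. Let $F_0$ have support $\{-2,-1,1\}$, and let its mean conditional on a negative state be $x_2$. Let $F$ pool the negative states and reveal the state $1$.

The only possible spans are $[-2,-1]$, $[-1,1]$ and $[-2,1]$. On the first, $x_2$ is a strict peak, as the line of slope $-4$ shows. So $F$ is strictly unimprovable. On the second, the only interior peak is $0$. On the third, it is $x_1$. No unimprovable distribution has the third span, because it would pool the whole atom at $-1$ into $x_1$, whereas a pool containing that atom has mean at least $x_2>x_1$.

We claim that for no shift $v$ does an $H\in M(v)$ have the second span. It then follows that every such $H$ is above $F$. Taking $v=u$ gives $M(u)=\{F\}$, so $(\star\star)$ holds for every shift. But $(\triangle)$ fails, since pooling equal masses at $-1$ and $1$ is unimprovable and is not above $F$.

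Suppose that the claim fails. Then $H$ has an atom at $0$, of mass $\kappa>0$. By Lemma 2 applied to $v$, we may subtract an affine function so that $v\le0$ on $[-1,1]$ and $v(0)=0$. As $v$ is a shift, $v(\pm1)=0$, and $v<0$ elsewhere on $[-1,1]$. Put $d_i=\min\{|v(\eta_i)|,|v(1-\eta_i)|\}>0$.

For $i\ge3$, $u$ lies below its chord on $[\eta_{i+1},1-\eta_{i-1}]$. Indeed, at $\eta_j$ with $j\le i$, the chord is at least $-\eta_{i+1}^2-2\eta_{i-1}^2\eta_j>-\eta_j^2$. It is also everywhere at least $-\eta_{i-1}^2$, which covers the remaining points. So $v$ lies below its own chord on this interval, whence $v(\eta_i)\le\frac12\eta_i\,v(1-\eta_{i-1})$. By symmetry, $d_i\ge\frac12\eta_id_{i-1}$, and therefore $d_i\ge8^{-i^2}d_2$.

Next, $u$ lies below its chord on $[x_i,\eta_i]$. This chord has slope at most $-2\eta_i$, so it is positive on $[x_i,\eta_{i+1}]$ and exceeds $2\eta_i$ on $[x_i,-1]$. Evaluating the corresponding chord of $v$ at $0$ gives $v(x_i)\ge d_i$. Hence $v(x_i)/\varepsilon_i\to\infty$.

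Now modify $H$ in three steps.

1. Split the atom at $0$ between $\pm1$. This is feasible, leaves $V$ unchanged, and puts mass at least $\kappa/2$ on $-1$.
2. Mix with $F_0$, giving it weight of order $\varepsilon_i$, so that $-2$ has mass at least $\varepsilon_i$. This costs $O(\varepsilon_i)$.
3. Pool mass $\kappa\varepsilon_i/4$ from $-2$ with mass $\kappa(1-\varepsilon_i)/4$ from $-1$, creating an atom at $x_i$.

The total gain is at least $\kappa v(x_i)/4-O(\varepsilon_i)$, which is positive for large $i$. This contradicts $H\in M(v)$. ∎

### A.5 Proof of Theorem 3

For a simplex $S\subseteq E$ containing $\mu$, let $H_S$ be the unique distribution on its vertices with mean $\mu$. Strassen's theorem yields two facts. First, a feasible $F$ is below $H_S$ iff $\operatorname{supp}F\subseteq S$. Second, a finitely supported feasible distribution is (strictly) unimprovable iff each of its atoms is a (strict) peak on $E$.

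*Necessity.* Part (a) follows from these facts and Theorem 1. For (b), the concave envelope $\operatorname{cav}u$ is upper semi-continuous. Being concave on a polytope, it is also lower semi-continuous (Rockafellar, 1970, Theorem 10.2). So $v=u-\operatorname{cav}u$ is a shift. It is non-positive and vanishes at peaks, so $H_S\in M(v)$ for each peak simplex $S$ containing $\mu$. By $(\downarrow)$, some optimum is below $H_S$.

*Sufficiency.* Let $v$ be a shift. The set $M(v)$ is a compact face of the set of distributions with mean $\mu$, and the extreme points of the latter have affinely independent support (Karr, 1983). So by Lemma 1, each extreme point of $M(v)$ is $H_S$ for a peak simplex $S$.

Some extreme point maximises the second moment on $M(v)$. It is maximal in $M(v)$, so by Lemma 1 it is $H_S$ for a strict peak simplex $S$. This proves (a). For (b), the distributions that are above some optimum form a closed convex set. By hypothesis it contains the extreme points of $M(v)$, so by the Krein–Milman theorem it contains $M(v)$. ∎

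### A.6 Proof of Theorem 4

Clearly (i) implies (ii). Assume (iii). If $u$ is convex, then every unimprovable distribution is an optimum, and only $F_0$ is strictly unimprovable. If $u$ is strictly concave on $O$ and $\mu\in O$, then $\delta_\mu$ is the only optimum. In either case (i) holds.

Now assume (ii). All points and segments below lie in $O$. Call a line *concave* or *convex* according as $u$ is so on its intersection with $O$. Call a segment *humped* iff $u$ exceeds its chord somewhere. Being humped survives small perturbations of the endpoints. On a humped segment, the first maximiser of $u$ minus its chord is an interior strict peak.

Let $T$ be a triangle with vertices $a,b,c$, let $y\in(a,b)$ be a strict peak on $[a,b]$, and let $p\in(y,c)$. Consider the prior on $\{a,b,c\}$ with mean $p$. The distribution on $\{y,c\}$ with mean $p$ is strictly unimprovable, so Theorem 1 gives the following.

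**(A)** Every maximiser of $U$ among distributions on $T$ with mean $p$ is concentrated on $[y,c]$.

Applying (A) twice gives:

**(B)** If also $y'\in(a,c)$ is a strict peak on $[a,c]$, then the point at which $[y,c]$ and $[y',b]$ cross is a strict peak on $T$.

*Step 1: every line is concave or convex.* Suppose that some line is neither, and identify it with an interval of reals. We first find on it a humped segment $[a,b]$ on which $u$ is not concave. Start with any humped segment. If $u$ is concave there, expand the segment continuously until concavity is about to fail. At that moment $u$ is concave and not affine on the segment, so it is humped, and a slightly longer segment serves.

Let $(y_0,z_0)$ be a maximal interval on which $u$ is strictly below its concave envelope on $[a,b]$. As $[a,b]$ is humped, $(y_0,z_0)\ne(a,b)$; by symmetry, assume that $y_0>a$. Subtract an affine function so that $u\le0$ on $[a,b]$, $u(y_0)=u(z_0)=0$, and $u<0$ on $(y_0,z_0)$.

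Fix $w\in(y_0,z_0)$. For small $\sigma>0$, the maximisers of $u(x)+\sigma x$ on $[a,w]$ lie in $[y_0,w)$. For all but countably many $\sigma$, the maximiser is unique. Fix such a $\sigma$, call the maximiser $y$, and let $\lambda(x)=u(y)-\sigma(x-y)$. Since $\lambda(z_0)<0=u(z_0)$, there is a first point $z>w$ at which $u=\lambda$. Thus $u=\lambda$ at $y$ and $z$, and $u<\lambda$ elsewhere on $[a,z]$. In particular, $[a,z]$ is humped and $y$ is a strict peak on it.

Take points $z_i\to z$ off the line. Let $y_i$ be the first maximiser of $u$ minus its chord on $[a,z_i]$. For large $i$ it is an interior strict peak, and along a subsequence it converges to an interior point of $[a,z]$. Write
$$y=\frac{a+\beta z}{1+\beta},\qquad y_i=\frac{a+\beta_iz_i}{1+\beta_i},\qquad p_i=\frac{a+\beta z+\beta_iz_i}{1+\beta+\beta_i},$$
where $\beta_i\to\beta'\in(0,\infty)$. By (B), $p_i$ is a peak on the triangle with vertices $a,z,z_i$. So $u(p_i)$ is at least the value at $p_i$ of the chord on $[y,z_i]$. The points $p_i$ converge to some $p\in(y,z)$, and in the limit $u(p)\ge\lambda(p)$. This is a contradiction.

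*Step 2: if $u$ is not convex, it is strictly concave on $O$.* Let $[a,b]$ be humped, and let $P$ be a plane containing it. Apply (B) with $c\in P$ close to $b$. This gives a point of $P$, as close as we like to $[a,b]$, that is a strict peak on a triangle in $P$ and lies in its relative interior. Every line in $P$ through this point is non-convex, and so concave by Step 1.

Fix $p\in O$ and a line $\Lambda$ through $p$. As $u$ is continuous and not convex, a humped segment exists. Apply the construction above to it, with a plane parallel to $\Lambda$. We obtain a humped segment parallel to $\Lambda$, which after a small translation does not lie on $\Lambda$.

Apply the construction again to this segment, with the plane containing it and $\Lambda$. We obtain a point $y\notin\Lambda$ such that the line through $y$ and $p$ is concave, and such that $y$ is an interior strict peak on a segment $[a,b]$ parallel to $\Lambda$.

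Choose $c$ on the line from $y$ through $p$, just beyond $p$, and let $T$ have vertices $a,b,c$. By (A) and the concavity of $u$ on $[y,c]$, the point mass $\delta_p$ maximises $U$ among distributions on $T$ with mean $p$. By (A) again, splitting $p$ evenly into two nearby points of $\Lambda$ is strictly worse. As $p$ and $\Lambda$ were arbitrary, no line is convex and $u$ is affine on no segment. By Step 1, $u$ is strictly concave on $O$. ∎
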